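\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Guaranteed Suppression of Complex Spiral--Wave Activity in an Ionic
Model of Cardiac Tissue by a Weak Moving Stimulation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that in the Fenton--Karma model of cardiac tissue, with parameters
at which spiral waves break up, a weak local non-feedback stimulation
suppresses all activity, whatever the initial state and the onset. The
stimulus is a subthreshold conductance switched on in two bands, 1.25 cm
wide, which move apart at 1 cm/s. These values do not depend on the tissue
size. The depolarizing current never exceeds $2.7\,\mu$A/cm$^2$, and
$1.6\,\mu$A/cm$^2$ is enough with wider bands. After one sweep the medium
tends to the homogeneous state of rest. The same guarantee is proved for a
rectangular current pulse at a single fixed electrode, but only at a high
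amplitude.
\end{abstract}

\maketitle

Sudden cardiac death is one of the main outcomes of cardiovascular disease,
and it is most often caused by ventricular fibrillation (VF). During VF the
normal excitation wave is replaced by many re-entrant waves, which break and
multiply in a spatio--temporally chaotic way \cite{fentonetal}. The standard
treatment is a strong electric shock. It is painful and can injure the
myocardium, which has motivated a long search for weaker stimuli.

Trains of weak field pulses reduce the required energy considerably
\cite{luther}, and further gains come from a careful choice of their timing
\cite{lilienkamp,garzon}. Such pulses act on the entire muscle. A local
alternative is fast pacing from one site \cite{zhang}. Zhuchkova, Radnaev and
Loskutov \cite{zrl} showed numerically that it can remove spiral turbulence
in the ionic Fenton--Karma model at an amplitude of $10\,\mu$A/cm$^2$.
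However, the outcome depended on the state of the medium and on the tuning.
The same monophasic pacing succeeded when started at 500 ms and failed when
started at 600 ms. Biphasic pacing succeeded at 7.25 Hz, while at 7 Hz the
electrode itself created new spirals. The lowest effective amplitude was left
as an open question.

Between these extremes lie meshes \cite{mesh}, sequentially fired arrays of
points \cite{array} and moving patterns. The protocol closest to ours is an
ultrasonic stripe which is swept across a simulated tissue and excites the
cells on its way \cite{sono}. It is also known from simulations that a
subthreshold current of $1.6$--$1.8\,\mu$A/cm$^2$, applied everywhere, can
stop re-entry in the Luo--Rudy model \cite{subthr}. In optogenetics,
sustained depolarization terminates arrhythmias by inactivating the sodium
channels \cite{bruegmann,ochs}, and subthreshold light patterns move spirals
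out of the tissue \cite{hussaini}. Recent computations show that success
depends strongly on the illuminated region \cite{roshan}. We take from these
works both the moving stripe and the idea of sodium inactivation.

All these results rest on a finite number of trials. The rigorous results
known to us concern FitzHugh--Nagumo type kinetics. They give tracking by
feedback \cite{berger}, or local controllability in one dimension
\cite{kunisch}. To our knowledge, no weak local non-feedback protocol has
been shown to work for all states of an ionic model.

In this paper we prove such a result for the model, the parameters and the
geometry of \cite{zrl}. There is no frequency to tune, the onset is
arbitrary, and the stimulus cannot excite resting tissue. The stimulated
fraction of the medium tends to zero as its size grows. The argument is
analytical and uses no simulations or limits of the parameters.

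We write the Fenton--Karma equations \cite{fentonkarma,fentonetal} as
\begin{equation}
\begin{array}{l}
\partial_t u=D\Delta u+F,\\[2pt]
F=vN(u)+wS(u)-K+J_{ext},\\[2pt]
\partial_t v=(1-\theta)(1-v)/\tau_v^-(u)-\theta v/\tau_v^+,\\[2pt]
\partial_t w=(1-\theta)(1-w)/\tau_w^- -\theta w/\tau_w^+ .
\end{array}
\label{FK}
\end{equation}
Here $u$ is the scaled potential, $v$ and $w$ are the fast and slow gates,
and $\theta=\Theta(u-u_c)$ is a Heaviside step. With $a^+=\max(a,0)$, the
currents are given by
\[
\begin{array}{l}
N(u)=(u-u_c)^+(1-u)/\tau_d,\\[2pt]
S(u)=\bigl(1+\tanh[10(u-0.85)]\bigr)/(2\tau_{si}),\\[2pt]
K=\min(u,u_c)/\tau_0+j\theta,\qquad j=1/\tau_r-u_c/\tau_0 .
\end{array}
\]
Time is in ms and length in cm. We use Set 3 of \cite{fentonetal}:
$u_c=0.13$, $\tau_d=0.25$, $\tau_0=12.5$, $\tau_r=33.33$, $\tau_{si}=29$,
$\tau_v^+=3.33$, $\tau_w^+=870$, $\tau_w^-=41$. The time $\tau_v^-$ is $19.6$
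below $u_v=0.04$ and $1250$ above it. We take $D=10^{-3}$; another value only
rescales lengths. The potential is $V=-85+100u$ mV. For a capacitance of
$1\,\mu$F/cm$^2$, the unit of current is $100\,\mu$A/cm$^2$ and the unit of
conductance is 1 mS/cm$^2$.

The medium is a torus with coordinates $x=(x_1,x_2)$ and arbitrary periods
$L$, $L'$. In \cite{zrl}, $L=L'=12.5$ cm. An initial state is called
\emph{admissible} if $u$ is continuous, $0\le u\le15$, and $v,w$ are
measurable with values in $[0,1]$. This range is far wider than the
physiological one.

Since the equations are discontinuous, the notion of a solution has to be
fixed. The potential is continuous, and after the initial moment
$\partial_tu$ and $\nabla^2u$ are locally in $L^r$ for all $r<\infty$. The
gates are absolutely continuous in time, and (\ref{FK}) holds almost
everywhere. On the set $\{u=u_c\}$, $\theta$ may take any value in $[0,1]$,
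the same in all three equations. Such solutions arise as limits when the
steps are smoothed, as we check after the main proofs. Our statements hold
for every solution.

Two standard facts are used. The first is that $\partial_tu$ and $\Delta u$
vanish almost everywhere on a level set of $u$ \cite{gt}. The second is the
comparison principle. Suppose that $z\le0$ on the initial and lateral
boundary of a space--time region, and that $\partial_tz-D\Delta z\le Cz$ on
$\{z>0\}$. Then $z\le0$ in the region, as one sees by multiplying by $z^+$
and applying Gronwall's lemma.

The stimulus is a conductance which is switched on and off according to a
fixed schedule:
\begin{equation}
J_{ext}=\chi(x,t)\,g\,(E-u),\qquad \chi\in\{0,1\}.
\label{stim}
\end{equation}
No measurement of the medium is involved. This is the usual idealization of a
light-gated channel with reversal potential $E$, so we call the points with
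$\chi=1$ \emph{lit}. They form two bands, taken modulo $L$:
\begin{equation}
\begin{array}{l}
X(t)-W\le|x_1|\le X(t),\qquad 0\le t\le T,\\[2pt]
X(t)=W+s(t-t_0)^+,\qquad T=t_0+L/(2s).
\end{array}
\label{bands}
\end{equation}
Until the time $t_0$ the bands stand side by side. Then they move apart at
the speed $s$, meet on the opposite side of the torus and are switched off.

To choose the amplitude, note that the outward current $K$ jumps at $u_c$
from $1.04$ to $3.0\,\mu$A/cm$^2$. A stimulus whose value at $u_c$ lies in
this gap brings a cell to the threshold but cannot carry it across. The cell
stays there with $0<\theta<1$ and loses its sodium current without firing. We
take $g=0.06$, which is less than the resting conductance $1/\tau_0$, and
$E=0.45$. The latter is $-40$ mV, about the reversal potential of anion
channelrhodopsin in myocytes \cite{ochs}. The depolarizing current is then at
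most $2.7\,\mu$A/cm$^2$. Above $-40$ mV the stimulus repolarizes, and its
magnitude is at most $4.2\,\mu$A/cm$^2$ for $V$ up to $+30$ mV.

\medskip
\noindent\textbf{Theorem 1.} \emph{Let $g=0.06$, $E=0.45$, $W=1.25$ cm,
$s=1$ cm/s and $t_0=500$ ms. Let the medium start from any admissible state
at any time $t\le0$, and apply the stimulus (\ref{stim}), (\ref{bands}). Then
$u\le u_c$ in the swept region $|x_1|\le s(t-t_0)$ for $t_0\le t\le T$, and
$u\le u_c$ everywhere for $t\ge T$. The solution converges uniformly to the
homogeneous steady state.}
\medskip

For the torus of \cite{zrl}, $T=6.75$ s. The proof has three steps. We bound
the potential in the turbulent part of the medium, show that the sodium gate
closes inside the bands, and construct a moving barrier which no wave can
cross.

We begin with some estimates of the currents for $y=u-u_c\ge0$. The function
$S$ is convex for $y\le0.72$ and concave beyond, and $S(u_c)<2\cdot10^{-8}$.
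Using the chord on the first interval below and the tangent at $u=0.95$ on
the second, we get
\begin{equation}
S\le\left\{
\begin{array}{ll}
S(u_c)+0.024y, & y\le0.72,\\
0.0232+0.072(y-0.72), & 0.72\le y\le0.87,\\
1/29, & y\ge0.87 .
\end{array}\right.
\label{S}
\end{equation}
Also $N=4y(0.87-y)$, so that $N\le3.48\min(y,0.87-y)$ for $y\le0.87$, and
$N\le0$ beyond. On each of the three intervals it follows that
\begin{equation}
S+0.004N^+\le S(u_c)+0.04y .
\label{SN}
\end{equation}
For $u>u_c$ we have $K=1/\tau_r>0.03$, and at a lit point
$J_{ext}=0.0192-0.06y$. Hence, for $u>u_c$,
\begin{align}
F&\le3.6y &&\text{at all points},\label{Fall}\\
F&\le3.6y-0.029 &&\text{if } J_{ext}=0.\label{Fdark}
\end{align}
At lit points where $v\le0.004$ or $u\ge1$,
\begin{equation}
F\le-0.01-0.02y .
\label{Flit}
\end{equation}

By (\ref{Fall}) and comparison, if $u\le u_c$ everywhere at one moment, this
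remains true forever. In particular, the stimulus cannot excite a resting
medium. Without the stimulus such a state relaxes. Indeed,
$F\le-u/\tau_0+S(u_c)$ gives $u\le u_ce^{-t/\tau_0}+3\cdot10^{-7}$, with $t$
counted from that moment. Thus $\theta=0$ and $v,w\to1$ exponentially. Since
$S'\le20S(u_c)<1/\tau_0$ on $[0,u_c]$, the potential tends to the only root
of $u=\tau_0S(u)$ in this interval. It is therefore enough to prove the
inequalities in Theorem 1.

The first step is a bound that does not grow with time. It needs an argument,
because at $w=1$ the slow inward current can exceed the outward one however
high the potential is.

\medskip
\noindent\textbf{Lemma 1.} \emph{For an admissible initial state and any
schedule $\chi$, one has $0\le u\le16$ at all times.}
\medskip

\emph{Proof.} Here time is counted from the initial moment. Since $F>0$ for
$u<0$, we have $u\ge0$. Put $p=(u-1)^+$ and $b=\min(u,1)$. For $u>1$,
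\begin{equation}
F\le w/29-1/\tau_r\le0.0045 .
\label{high}
\end{equation}
For $0\le u\le1$ we have $J_{ext}\ge-0.033u$. By the convexity of $p$ and the
concavity of $b$ as functions of $u$, in the weak sense
\[
\begin{array}{l}
\partial_tp-D\Delta p\le0.0045,\\[2pt]
\partial_tb-D\Delta b\ge-0.0301-0.033b .
\end{array}
\]
In particular, $p\le14.6$ for $t\le132$. Let $m$ be the supremum of $p$ over
an arbitrary finite time interval.

Consider a point in this interval with $t\ge132$ and $w(x,t)>0.87$. As
$e^{-122/870}<0.87$, there is a time $\sigma\in[t-122,t]$ at which
$u(x,\sigma)\le u_c$. Lift the solution to the plane, and let $\Gamma_\tau$
be the Gaussian probability measure of the heat flow over the time $\tau$,
centered at $x$. The average $B(t')=\int b(\cdot,t')\,d\Gamma_{\sigma-t'}$
satisfies $B'\ge-0.0301-0.033B$ and $B(\sigma)\le u_c$. Therefore
\[
B(\sigma-10)\le(u_c+0.913)e^{0.33}-0.913<0.54 .
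\]
So the set $H=\{u(\cdot,\sigma-10)>1\}$ has $\Gamma_{10}(H)<0.54$.

For $\tau\ge10$ the density of $\Gamma_\tau$ relative to $\Gamma_{10}$ does
not decrease with the distance from $x$. Among sets of a given
$\Gamma_{10}$-measure, the exterior of a disc thus has the largest
$\Gamma_\tau$-measure, namely $e^{-R^2/(4D\tau)}$ for the radius $R$. For
$\tau=t-\sigma+10\le132$ this gives
$\Gamma_\tau(H)\le0.54^{10/132}<0.955$. At the time $\sigma-10$ the function
$p$ vanishes outside $H$. Consequently,
\[
p(x,t)\le m\Gamma_\tau(H)+0.0045\tau\le m_1:=0.955m+0.6 .
\]

We have shown that, for $t\ge132$, $w\le0.87$ wherever $p>m_1$. At such
points $F<0$ by (\ref{high}). The comparison principle gives
$m\le\max(14.6,m_1)$. Since $m\le m_1$ implies $m<13.4$, we obtain
$m\le14.6$. \hfill$\square$
\medskip

From now on $x_1$ runs over the real line, and the solution is periodic in
it. Put $\ell=0.2$ and introduce the moving coordinate
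\[
\eta=|x_1|-X(t)+W-\ell .
\]
The rear edge of a band is at $\eta=-0.2$ and its front edge is at
$\eta=1.05$. In our units $s=0.001$.

\medskip
\noindent\textbf{Lemma 2.} \emph{One has $v\le0.004$ almost everywhere in the
regions $\{\eta\le0.75,\ 200\le t\le t_0\}$ and
$\{0\le\eta\le0.75,\ t_0\le t\le T\}$.}
\medskip

\emph{Proof.} Let $\beta(\xi)=\xi(2-\xi)$ for $0\le\xi\le1$, and $\beta=1$
for $\xi\ge1$. Inside the bands define
\[
\psi=u_c\min(t/100,1)\,\beta(d/\ell).
\]
Here $d=W-|x_1|$ for $t\le t_0$, and $d=\min(X-|x_1|,\,|x_1|-X+W)$ afterwards.
The function $\psi$ vanishes at $t=0$ and on the edges of these regions, and
at $t_0$ it can only jump down. Its growth is due either to the initial rise
or to the motion, and $u_c/100=2su_c/\ell=0.0013$. Hence
\[
\partial_t\psi-D\Delta\psi\le0.0013+2Du_c/\ell^2=0.0078 .
\]
Where $u<\psi$, the point is lit and $u<u_c$. There
\[
F\ge g(E-u_c)-u_c/\tau_0=0.0088 .
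\]
By comparison $u\ge\psi$, first up to $t_0$ and then up to $T$. So $u\ge u_c$
in the \emph{core} $d\ge\ell$, $t\ge100$. The core is $\eta\le0.85$ before
$t_0$ and $0\le\eta\le0.85$ after it.

At the points of the core where $u>u_c$ we have $\theta=1$. At almost all
points where $u=u_c$ we have $F=0$, that is, $j\theta=0.0088+wS(u_c)$. Since
$j<0.0197$, it follows that $\theta\ge0.44$ almost everywhere in the core.
There $\tau_v^-=1250$, and
\[
\partial_tv\le0.56/1250-0.44v/3.33 .
\]
After 100 ms in the core, therefore, $v\le0.0034+e^{-13}<0.004$. At a fixed
$x$ the coordinate $\eta$ decreases by at most $0.1$ in 100 ms. Hence each
point of the two regions has spent the preceding 100 ms in the core.
\hfill$\square$
\medskip

\emph{Proof of Theorem 1.} In the region $|x_1|\le X(t)$, $200\le t\le T$,
consider the barrier
\[
\begin{array}{l}
\Phi=u_c+P(\eta)+c(t),\\[2pt]
P(\eta)=\tfrac12\bigl(\cosh(4\eta^+)-1\bigr),\\[2pt]
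c(t)=\bigl(16.1\,e^{-0.02(t-200)}-0.1\bigr)^+ .
\end{array}
\]
We have $c(200)=16$ and $P(1.05)>16$. By Lemma 1, $u<\Phi$ on the initial and
lateral boundary. Note also that $c=0$ for $t\ge455$, and that $P(0.75)>1$.
The terms of the barrier satisfy
\[
\begin{array}{l}
DP''\le0.008+0.016P,\qquad sP'\le0.002+0.004P,\\[2pt]
c'\ge-0.002-0.02c .
\end{array}
\]
Before $t_0$ the bands stand still, and after $t_0$ we have $c=0$. In both
cases
\begin{equation}
\partial_t\Phi-D\Delta\Phi\ge-0.01-0.02(\Phi-u_c).
\label{super}
\end{equation}

Put $z=u-\Phi$ and take a point where $z>0$. Suppose first that $t\le t_0$ or
$\eta>0$, so that the point is lit. If $\eta\le0.75$, then $v\le0.004$ by
Lemma 2. If $\eta>0.75$, then $u>\Phi>1$. In either case (\ref{Flit})
applies, and together with (\ref{super}) it gives
$\partial_tz-D\Delta z\le0$. In the remaining part of the region, $t>t_0$ and
$\eta\le0$, we have $\Phi=u_c$. There (\ref{Fall}) gives
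$\partial_tz-D\Delta z\le3.6z$, with no assumption on the gates.

By comparison $u\le\Phi$. In particular, $u\le u_c$ for $t\ge t_0$ and
$|x_1|\le s(t-t_0)+\ell$. At $t=T$ this region covers the torus. As shown
above, the medium then relaxes to the steady state. \hfill$\square$
\medskip

We now turn to the question of how far the amplitude can be lowered. For a
general pair $g>0$, $u_c<E\le1$, put
\[
\theta_0=\frac{g(E-u_c)-u_c/\tau_0}{j},\qquad
v_*=\frac{(1-\theta_0)\,\tau_v^+}{1250\,\theta_0},
\]
\[
G(u)=1/\tau_r+g(u-E)-S(u)-v_*N^+(u).
\]

\noindent\textbf{Theorem 2.} \emph{Suppose that $\theta_0>0$ and $G(u)>0$ for
all $u\ge u_c$. Then the conclusions of Theorem 1 hold for some $W$, $s$,
$t_0$ which do not depend on $L$, $L'$ or the initial state. This applies to
$g=0.025$, $E=0.63$, for which $|J_{ext}|<1.6\,\mu$A/cm$^2$ throughout the
range $-85\le V\le40$ mV.}
\medskip

\emph{Proof.} The condition $G(u_c)>0$ gives $\theta_0<1$ and (\ref{Fall}).
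Since $G$ is positive and grows linearly, there are $\bar v>v_*$ and
$\kappa,\gamma>0$ such that $F\le-\kappa-\gamma y$ at lit points with $u>u_c$
where $v\le\bar v$ or $u\ge1$. This replaces (\ref{Flit}).

In Lemma 1 use $\partial_tb-D\Delta b\ge-1/\tau_r-g$. Replace 10 ms by a time
$\tau_1$ so short that $u_c+(1/\tau_r+g)\tau_1<1$, and 132 ms by
$122+\tau_1$. The factor $0.955$ becomes another number less than one, and we
get a bound $u\le M$ independent of time and of the torus.

In Lemma 2 the number $0.0088$ becomes $j\theta_0>0$. Take $\ell$ and the
rise time large, and $s$ small, so that
$\partial_t\psi-D\Delta\psi\le j\theta_0$. Then $\theta\ge\theta_0$ in the
core, and $v\le\bar v$ after a fixed time $t_d$ spent there.

Finally, let $P=(\kappa/\gamma)(\cosh k\eta^+-1)$ with $Dk^2=\gamma/2$, and
require also $sk\le\gamma/2$. Choose $W$ so that $P(W-2\ell-st_d)\ge M$. Let
$c$ start from $M$ at the time $t_d$ after the end of the rise, and obey
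$c'=-\gamma c-\kappa/2$ until it vanishes. Take $t_0$ later than that. Then
(\ref{super}) holds with the right-hand side $-\kappa-\gamma(\Phi-u_c)$, and
the last comparison is unchanged.

For $g=0.025$, $E=0.63$ we have $\theta_0>0.107$ and $4v_*<0.09$, so that
\[
G\ge0.0175+0.025y-S-0.09y(0.87-y)^+ .
\]
For $y\le0.72$ the last term is at most $0.0171$ in magnitude, and (\ref{S})
gives $G>0$. For $0.72\le y\le0.87$ its magnitude is at most
$0.0783(0.87-y)$. With (\ref{S}) this gives a linear lower bound for $G$,
which exceeds $0.0005$ at both ends. For $y\ge0.87$,
$G\ge0.039-1/29>0$. \hfill$\square$
\medskip

The theorem also covers channelrhodopsin-2, whose reversal potential is 0 mV
\cite{roshan}. For $E=0.85$ and $g=0.04$ one has $0<v_*<0.004$, and
(\ref{SN}) gives $G>0.001$. The condition $\theta_0>0$ means that our
mechanism needs more than $1.04\,\mu$A/cm$^2$, so little room is left below
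$1.6\,\mu$A/cm$^2$. This is a limit of the mechanism, and we do not claim it
for other methods of suppression.

Next we return to the forcing of \cite{zrl}, a prescribed current through a
fixed electrode. Here too the dependence on the initial state can be removed.

\medskip
\noindent\textbf{Theorem 3.} \emph{Let a measurable set $\Sigma$ occupy a
fraction $\alpha>0$ of the torus. Let $J_{ext}=A$ on $\Sigma$ for
$0\le t\le T$, and $J_{ext}=0$ otherwise. If $\alpha A>1/\tau_r$, there is a
$T_0$, depending only on the torus, $\Sigma$ and $A$, such that for every
$T\ge T_0$ each solution starting from an admissible state at a time $t\le0$
converges to the homogeneous steady state.}
\medskip

\emph{Proof.} By Lemma 1, $0\le u\le16$ at $t=0$, and $u$ stays nonnegative.
Below, the constants $C$ do not depend on $T$ or on the solution. Put
$\mu=\alpha A-1/\tau_r$, and let $\varphi$ solve
$-D\Delta\varphi=A(\mathbf 1_\Sigma-\alpha)$ with $\max\varphi=0$. We have
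$F\le1+J_{ext}$. Comparison with $16+\varphi-\min\varphi+(\alpha A+1)t$ during
the pulse, and with a linear function of $t$ after it, gives $u\le C(1+t)$.

For a lower bound during the pulse, take $\psi=\varphi+\rho t$ with
$0<\rho\le\mu/2$. As long as $u>\psi-0.1$ everywhere, a point with $\psi>1$
has been above $u_c$ since $\psi$ passed $0.23$ there. At such a point
\[
v\le\exp\bigl[-(\psi-0.23)/(\rho\tau_v^+)\bigr].
\]
Fix $\rho$ so small that this implies $4v\psi^2\le\mu/2$ for all $\psi\ge1$.
On $\{u<\psi\}$ we then have $vN\ge-\mu/2$, because $N<0$ only for $u>1$,
where $|N|\le4u^2$. Since $K\le1/\tau_r$, on this set
\[
(\partial_t-D\Delta)(\psi-u)\le\rho-\mu+\mu/2\le0 .
\]
Hence $u\ge\psi$ as long as $u>\psi-0.1$, and by continuity $u\ge\psi$ for
all $t\le T$.

For large $T$, it follows that $u>u_c$ everywhere from a fixed time $t_1$ up
to the first time $T'>T$ at which $\min u=u_c$. On $[t_1,T']$ both gates
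decay, and the inward current $R=vN+wS$ obeys
\[
|R|\le C(1+t)^2e^{-t/870}.
\]
On $[T,T']$ we have $\partial_tu-D\Delta u=-1/\tau_r+R$. The mean of $u$
decreases linearly up to a bounded term, so $T'$ is finite. Since
$\min u(\cdot,T)\ge\rho T-C$, we also have $T'-T\ge\rho\tau_rT-C$. The heat
flow on the torus damps the oscillation $\max u-\min u$ at some exponential
rate $\lambda>0$. At the time $T'$ the oscillation is therefore at most
\[
C(1+T)e^{-\lambda(T'-T)}+2\int_T^{T'}\sup_x|R|\,dt .
\]
This is less than $0.005$ once $T$ exceeds some $T_0$. By (\ref{Fdark}), the
function $u_c+(0.005-0.01(t-T'))^+$ is then an upper barrier for $t\ge T'$.
Thus $u\le u_c$ everywhere at the time $T'+0.5$, and the medium relaxes.
\hfill$\square$
\medskip

The condition of Theorem 3 involves only the total current, which must exceed
about 0.47 mA on the torus of \cite{zrl}. It can be met by the single small
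electrode used there, or at $10\,\mu$A/cm$^2$ by any set covering 31\% of the
area. However, the long pulse drives the model far above physiological
potentials. Theorem 3 is therefore not a low-voltage result.

It remains to check that solutions exist for the stimuli considered. Replace
$\theta$, and the step $q=\Theta(u-u_v)$ in $\tau_v^-$, by smooth monotone
ramps of width $\varepsilon$. The smoothed system has a global solution,
since $u$ lies between zero and a linear function of time. By parabolic
estimates \cite{lsu}, along a subsequence $\varepsilon\to0$ the potentials
converge uniformly on finite time intervals, with bounds on $\partial_tu$ and
$\nabla^2u$ in $L^r_{loc}$. In the limit the set $\{u=u_v\}$ has measure zero,
because $F$ cannot vanish on it, whether the stimulus is on or off. Hence $q$
converges in $L^1$.

Let $\delta$ denote the difference between a function and its spatial
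translate, let $\|\cdot\|$ be the $L^1$ norm on the torus, and put
$Y=\|\delta v\|+\|\delta w\|$. Multiply the equation for $\delta u$ by the
sign of $\delta u$. Since $\theta$ is monotone in $u$, we obtain
\[
\begin{array}{l}
\frac{d}{dt}\|\delta u\|+j\|\delta\theta\|\le C(\|\delta u\|+Y+\|\delta\chi\|),\\[3pt]
\frac{d}{dt}Y\le C(\|\delta\theta\|+\|\delta q\|+Y),
\end{array}
\]
where $\chi$ is the indicator of the stimulated set. Add a small multiple of
the second inequality to the first. Gronwall's lemma shows that $Y$ tends to
zero with the shift, uniformly in $\varepsilon$. The time derivatives of the
gates are bounded, so the gates are compact in $L^1$. Along a further
subsequence they converge strongly and $\theta$ converges weakly. All terms
of (\ref{FK}) then pass to the limit.

Thus, the suppression of spiral turbulence found in \cite{zrl} for selected
states and frequencies can be made unconditional in the same ionic model, at
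a depolarizing current density about four to six times lower. The price is a
larger stimulated region. The bands of Theorem 1 cover a fraction
$2.5\,\mathrm{cm}/L$ of the tissue, which is 20\% of the torus of \cite{zrl},
so the total current is much larger than at a point electrode. The proof also
uses the jump of the outward current, and it does not carry over as it stands
to more detailed ionic models. Whether one fixed electrode can give the same
guarantee at a weak amplitude remains open, as does the exact value of the
lowest amplitude.

\end{document}
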